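\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Bry}{\operatorname{Bry}}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\heat}{(\partial_t-\Delta)}

\title{\textbf{Ancient Ricci flows on spheres\\ with a short fixed geodesic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
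\maketitle

\begin{abstract}
Bourni, Buttsworth, Lafuente and Langford conjectured that, for $n\geq4$, their ancient pancake is the only $O(n-1)$-invariant ancient Ricci flow on the $n$-sphere with positive curvature operator and bounded girth. We disprove this for every $n\geq4$. A one-parameter family of further solutions arises when the flat ball transverse to the fixed geodesic is replaced by a Bryant soliton. We also prove that the conjecture holds if the radius of the largest orbit grows linearly in $|t|$. In the new examples this radius has order $\sqrt{|t|}$. Both proofs rest on comparison geometry on a totally geodesic fixed surface.
\end{abstract}

\section{Introduction}

Bourni, Buttsworth, Lafuente and Langford constructed an $O(2)\times O(n-1)$-invariant ancient Ricci flow on $\Sph^n$, the \emph{ancient pancake}. They conjecture that for $n\geq4$ it is the only $O(n-1)$-invariant ancient flow on $\Sph^n$ with positive curvature operator and bounded girth, up to isometry, parabolic rescaling and time translation (cf.\ \cite[Conjecture~1.2]{BBLL}). We call flows related by these operations \emph{equivalent}. The conjecture fails in every dimension.

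\begin{theorem}\label{thm:main}
For every $n\geq4$ there are uncountably many pairwise inequivalent $O(2)\times O(n-1)$-invariant ancient Ricci flows on $\Sph^n$ with positive curvature operator and bounded girth.
\end{theorem}

The more precise results need some notation. The group $O(2)\times O(n-1)$ acts on $\Sph^n\subset\R^2\times\R^{n-1}$ in the standard way. The fixed set of $O(n-1)$ is a circle $\Gamma$, which is a closed geodesic of every invariant metric. The other $O(n-1)$-orbits are round spheres, and $r_{\max}(t)$ denotes the largest of their radii. We write $\cR$ for the curvature operator.

The \emph{girth} is the min--max length of degree-one sweepouts of $\Sph^n$ by loops \cite[Section~2.1]{BBLL}. We use two of its properties. It is the length of a closed geodesic. For an $O(2)$-invariant metric it is at most the length of the longest circle orbit, because these orbits form such a sweepout.

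Let $\Bry_v$ be the steady Bryant soliton on $\R^{n-1}$, scaled so that its maximal scalar curvature is $v^2$. Let $\Sph^1$ be the circle of length $2\pi$.

\begin{theorem}[Soliton filling]\label{thm:family}
Let $n\geq4$ and $v>0$. There is an $O(2)\times O(n-1)$-invariant ancient Ricci flow $g_v(t)$ on $\Sph^n$ with $\cR>0$ and girth at most $2\pi$ such that, for $y\in\Gamma$,
\[
 (\Sph^n,g_v(t),y)\longrightarrow\Sph^1\times\Bry_v
 \qquad(t\to-\infty)
\]
in the smooth pointed sense. Moreover,
\begin{equation}\label{eq:growth}
 \lim_{t\to-\infty}\frac{r_{\max}(t)^2}{|t|}
 =2(n-3)\Bigl(1+\frac2v\Bigr).
\end{equation}
\end{theorem}

The pancake looks like the product of a circle and a large flat ball. Along the boundary of the ball the circle closes off in a cigar, which moves inward with speed $2$. In Theorem~\ref{thm:family} the flat ball is replaced by a large ball in $\Bry_v$. Its boundary is still convex, so the cigar can be attached without creating negative curvature. The orbits now grow like $\sqrt{|t|}$, whereas those of the pancake grow linearly. Assuming linear growth restores uniqueness.

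\begin{theorem}[Uniqueness of the pancake]\label{thm:unique}
Let $n\geq4$, and let $g(t)$ be an $O(n-1)$-invariant ancient Ricci flow on $\Sph^n$ with $\cR>0$ and bounded girth. If
\begin{equation}\label{eq:linear}
 \liminf_{t\to-\infty}\frac{r_{\max}(t)}{|t|}>0,
\end{equation}
then $g(t)$ is equivalent to the ancient pancake.
\end{theorem}

As in the conjecture, no $O(2)$-symmetry is assumed in Theorem~\ref{thm:unique}. We do not prove that $g_v$ is determined by $v$, or that these flows and the pancake exhaust the class.

Our approach bears some resemblance to the work of Shen and Zhang \cite{SZ}, who bound the length of a geodesic fixed by an involution. They fill a link by a positively curved soliton carrying the same group action, and then apply volume comparison on a totally geodesic fixed surface. Both steps have loose analogues here. Our filling is steady instead of expanding, and our fixed surface is the two-sphere on which $\Gamma$ is the fixed geodesic of a reflection.

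Ancient flows on $\Sph^2$ were classified in \cite{DHS}, and noncollapsed ones on $\Sph^3$ in \cite{BDS}. The analogue of the conjecture for mean curvature flow is a theorem of Bourni, Langford and Tinaglia \cite{BLT}. It was observed in \cite{BBLL} that uniqueness fails for $n=3$ because of Fateev's hypersausage \cite{Fateev}, which has a cigar at each end. This was attributed to the orbits of $O(n-1)$ being circles in that dimension. The flows $g_v$ are higher-dimensional analogues of the hypersausage, with one cigar replaced by a Bryant soliton.

Several techniques are borrowed. Barriers for the slope of a warping function, built from the Bryant profile, appear in \cite{ACK,Brendle}. The use of Perelman's curvature estimate on a cover that unwraps a short circle is taken from Lai \cite{Lai}. Our contraction argument is modeled on the improvement theorems of \cite{Brendle,Lai}.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:filling} proves Theorems~\ref{thm:family} and~\ref{thm:main}. Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.

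\section{Preliminaries}\label{sec:prelim}

Throughout, $k=n-2\geq2$.

\subsection{Invariant metrics and the fixed surface}

For an $O(n-1)$-invariant metric, the subgroup $O(n-2)$ fixes a totally geodesic two-sphere $\Sigma$. An isometric involution of $\Sigma$ fixes $\Gamma$ and exchanges the two disks that it bounds. One of these disks, $D$, is the orbit space, and
\[
 g=g_D+r^2g_{\Sph^k},\qquad r|_\Gamma=0;
\]
see \cite[Section~2.2]{BBLL}. The sectional curvatures of mixed planes are given by $-\Hess r/r$, and those of planes tangent to $\Sph^k$ by $(1-|\nabla r|^2)/r^2$. So if $\cR\geq0$, then $r$ is concave on $D$ and $|\nabla r|\leq1$. Put
\[
 \rho=\operatorname{dist}(\Gamma,\cdot),\qquad
 d=\max\rho,\qquad s=d-\rho.
\]
Since $D$ has nonnegative curvature and geodesic boundary, $\rho$ is concave on $D$. Its level curves are therefore connected, and their lengths are at most $\Length(\Gamma)$.

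For a constant $\Lambda>0$ we regularize $s$ near $\Gamma$ by
\begin{equation}\label{eq:S}
 S=d-\chi(\rho),\qquad \chi(\rho)=\sqrt{\Lambda^2+\rho^2}-\Lambda.
\end{equation}
Then $s\leq S\leq s+\Lambda$ and $0\leq\chi'\leq1$. Hessian comparison gives $\Hess\chi(\rho)\leq g/\Lambda$ in the barrier sense. Distances do not increase along a flow with $\cR\geq0$, so
\begin{equation}\label{eq:St}
 \partial_tS=\dot d-\chi'\,\partial_t\rho\leq\partial_ts.
\end{equation}
Time derivatives are always taken at fixed points of the manifold.

A \emph{backward limit} of an ancient flow is a smooth pointed limit of $(\Sph^n,g(t_i+t),y_i)$ with $t_i\to-\infty$. We take $y_i\in D$ and pass to the limit of the surfaces $\Sigma$ as well. If $r(y_i)\to\infty$, then $r/r(y_i)\to1$ on bounded sets. In that case the limit is $\Sigma_\infty\times\R^k$, where $\Sigma_\infty$ is a two-dimensional Ricci flow.

\subsection{Doubly warped flows}

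An $O(2)\times O(n-1)$-invariant metric has the form
\[
 g=d\rho^2+\varphi^2d\vartheta^2+r^2g_{\Sph^k},
 \qquad 0\leq\rho\leq d,\quad\vartheta\in\R/2\pi\mathbb Z,
\]
with $\varphi(d)=0$. We call $\{\rho=d\}$ the \emph{tip}. Primes denote $\partial_\rho$, and we set $p=r'$ and $q=-\varphi'$. Thus $p(0)=q(d)=1$ and $p(d)=q(0)=0$. The eigenvalues of $\cR$ are
\begin{equation}\label{eq:eigen}
 -\frac{\varphi''}{\varphi},\qquad-\frac{r''}{r},\qquad
 \frac{pq}{r\varphi},\qquad\frac{1-p^2}{r^2}.
\end{equation}
On invariant functions $\Delta=\partial_\rho^2+(kp/r-q/\varphi)\partial_\rho$. The Ricci flow equations and the commutator $[\partial_t,\partial_\rho]=-(\varphi''/\varphi+kr''/r)\partial_\rho$, see \cite[Section~2.4]{BBLL}, give
\begin{equation}\label{eq:evolution}
\begin{gathered}
 \heat\varphi=-\frac{q^2}{\varphi},\qquad
 \heat r=-\frac{k-1+p^2}{r},\\
 \heat p=-\frac{2pp'}{r}-\frac{q^2}{\varphi^2}\,p
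          +\frac{(k-1)(1-p^2)}{r^2}\,p.
\end{gathered}
\end{equation}
If $\cR\geq0$, then $\varphi$ is concave and nonincreasing in $\rho$. Hence
\begin{equation}\label{eq:speed}
 \partial_ts=\int_\rho^d\Bigl(\frac{\varphi''}{\varphi}+k\frac{r''}{r}\Bigr)
 \leq-\frac{1-q}{\varphi},
 \qquad\text{in particular}\qquad
 \dot d\leq-\frac1{\max\varphi}.
\end{equation}

\subsection{The Bryant soliton and the cigar}

Write $\Bry_v$ as $d\rho^2+\beta_v(\rho)^2g_{\Sph^k}$. It satisfies $\cR>0$, $\Ric=\Hess f$ and $\Scal+|\nabla f|^2=v^2$. As $\rho\to\infty$,
\begin{equation}\label{eq:bryant}
 f'\to v,\qquad \beta_v\beta_v'\to\frac{k-1}{v},\qquad
 \frac{\beta_v''}{\beta_v}=O(\rho^{-2});
\end{equation}
see \cite[Chapter~1, Section~4]{Chow}. Define the \emph{profile} $b_v$ by $\beta_v'=b_v(\beta_v)$. Then $b_v(r)=b_1(vr)$, and $b_1$ decreases strictly from $b_1(0)=1$ to $0$. Put
\[
 m_v(r)=-\frac{r\,\partial_rb_v}{b_v}=m_1(vr),\qquad
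 \kappa_v(r)=\frac{(k-1)(1-m_v(r))}{r^2}.
\]
The function $m_1$ vanishes at $0$, is positive elsewhere, and is bounded by \eqref{eq:bryant}. So $\kappa_v$ is bounded below, is positive for small $r$, and tends to $0$ as $r\to\infty$. These three statements are uniform for $v$ in a compact subset of $(0,\infty)$.

The \emph{unit cigar} is the metric $d\sigma^2+\tanh^2\!\sigma\,d\vartheta^2$. Its potential is $f=2\log\cosh\sigma$, and $\Scal=4e^{-f}$. Along its Ricci flow, with $\sigma$ the distance to the tip at time $t$, we have $\heat f=-4$. Every complete, noncompact, nonflat ancient flow on a surface with bounded curvature is a multiple of the cigar \cite{Chu,DS}.

\subsection{Curvature estimates and Ricci--DeTurck perturbations}

The following statements are \cite[Proposition~11.4, Corollary~11.6(a) and Lemma~8.3(b)]{Perelman}; see also \cite{KL} and \cite[Chapter~9]{CLN}.

\begin{theorem}[Perelman]\label{thm:perelman}
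\leavevmode
\begin{enumerate}
\item[\rm(a)] A complete ancient flow with bounded curvature, $\cR\geq0$ and Euclidean volume growth is flat.
\item[\rm(b)] Consider a possibly incomplete flow with $\cR\geq0$ on $[t-\tau,t]$, where $\tau\leq L^2$. Suppose that at each time the ball $B(y,L)$ is relatively compact and has volume at least $wL^n$. Then $\Scal(y,t)\leq C(n,w)/\tau$.
\item[\rm(c)] If $\Ric\leq L^{-2}g$ on the balls of radius $L$ about $y$ and $y'$, then $\partial_t\operatorname{dist}(y,y')\geq-C(n)/L$.
\end{enumerate}
\end{theorem}

Let $\hat g(\tau)$, $0\leq\tau\leq T$, be a Ricci flow on a closed manifold, with bounds on its curvature and all its derivatives. Let $g_0$ be a smooth metric with $|g_0-\hat g(0)|\leq\varepsilon$, where $\varepsilon$ is small in terms of $T$ and these bounds. Then the Ricci--DeTurck flow $\tilde g=\hat g+h$ starting from $g_0$ exists on $[0,T]$, and $|\nabla^jh|\leq C_{j,T}\,\varepsilon\,\tau^{-j/2}$; see \cite{Simon} and \cite[Appendix~A]{BK}. It is the pullback of the Ricci flow of $g_0$ by diffeomorphisms that commute with the common symmetries of $g_0$ and $\hat g(0)$. In an evolving $\hat g$-orthonormal frame,
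\begin{equation}\label{eq:deturck}
 \partial_\tau h=\tilde g^{ij}\nabla_i\nabla_jh+2\Rm(h)+\Rm*h*h+\nabla h*\nabla h.
\end{equation}
For small $h$ this implies
\begin{equation}\label{eq:normh}
 (\partial_\tau-\tilde g^{ij}\nabla_i\nabla_j)|h|^2\leq c_n|\Rm|\,|h|^2.
\end{equation}

\section{Filling by a steady soliton}\label{sec:filling}

Fix $v>0$. Choose a smooth odd function $\varphi_0$ that is concave on $[0,\infty)$, has $\varphi_0'(0)=1$, and equals $1$ on $[2,\infty)$. For $d>2$ consider the doubly warped metric with
\begin{equation}\label{eq:initial}
 \varphi(\rho)=\varphi_0(d-\rho),\qquad
 r(\rho)=\beta_v\Bigl(\int_0^\rho\varphi_0(d-u)\,du\Bigr).
\end{equation}
It equals $\Sph^1\times\Bry_v$ on $\{s\geq2\}$. It is smooth at the tip, since $\varphi$ is odd and $r$ is even in $s$. Both functions are concave, so \eqref{eq:eigen} gives $\cR\geq0$.

We run the Ricci flow from \eqref{eq:initial}, starting at time $t_0$. It preserves the symmetry and the condition $\cR\geq0$. In particular $\varphi\leq1$, and $\dot d\leq-1$ by \eqref{eq:speed}. In this section
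\[
 \Lambda=8(k+1),\qquad\Psi=e^{-S/4},\qquad A=2e^{(\Lambda+2)/4},
\]
so that $A\Psi\geq2$ on $\{s\leq2\}$.

\subsection{The length of the circles}

\begin{lemma}\label{lem:circle}
As long as the flow exists, $1-\varphi<A\Psi$.
\end{lemma}

\begin{proof}
Concavity of $r$ gives $p/r\leq1/\rho$, so $-\Delta S\leq(k+1)/\Lambda=1/8$. By \eqref{eq:St} and \eqref{eq:speed}, away from the tip,
\begin{equation}\label{eq:Psi}
 \heat\Psi\geq\Bigl(\frac{1-q}{4\varphi}-\frac3{32}\Bigr)\Psi.
\end{equation}
The asserted inequality holds initially, and it always holds on $\{s\leq2\}$. At a first point of equality put $U=1-\varphi=A\Psi$. The spatial derivatives agree there, so $q\leq U/4\leq1/4$. Then \eqref{eq:evolution} and \eqref{eq:Psi} give
\[
 \heat(1-\varphi)=\frac{q^2}{\varphi}\leq\frac{U}{16\varphi}
 <\frac{3U}{32\varphi}\leq\heat(A\Psi).
\]
This is impossible at a first point of equality.
\end{proof}

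\subsection{Comparison with the Bryant profile}

\begin{proposition}\label{prop:profile}
There are constants $C$ and $d_0$, depending only on $n$ and $v$, such that as long as $d\geq d_0$,
\begin{equation}\label{eq:profile}
 (1-C\Psi)\,b_v(r)\leq p\leq b_v(r).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the equation for the ratio.}
Let $V(t)>0$ be a smooth function. Abbreviate $b=b_V(r)$, $m=m_V(r)$ and $\kappa=\kappa_V(r)$, and put $\mu=p/b$. Since $p'=b\mu'+\mu p\,\partial_rb$, equations \eqref{eq:evolution} give
\[
 \heat\mu+2(1+m)\frac pr\mu'
 =\mu\Bigl[\kappa+p^2\Bigl(\frac{\partial_r^2b}{b}-\frac{\partial_rb}{rb}-\frac{k-1}{r^2}\Bigr)
 -\frac{q^2}{\varphi^2}+\frac{\dot V}{V}m\Bigr].
\]
For constant $V$, the flow $\Sph^1\times\Bry_V$ satisfies this equation with $\mu\equiv1$ and $q\equiv0$. Hence the coefficient of $p^2$ is $-\kappa/b^2$, and
\begin{equation}\label{eq:mu}
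 \heat\mu+2(1+m)\frac pr\mu'
 =\kappa\mu(1-\mu^2)-\frac{q^2}{\varphi^2}\mu+\frac{\dot V}{V}m\mu.
\end{equation}
We have $\mu=1$ on $\Gamma$ and $\mu=0$ at the tip. The extrema considered below therefore avoid the singular orbits.

\emph{Step 2: the upper bound.}
Take $V\equiv v$. Initially $\mu=\varphi_0(s)\leq1$. On a compact time interval $\mu$ is bounded and $\kappa$ is bounded below. So at a spatial maximum with $\mu>1$, equation \eqref{eq:mu} gives $\partial_t\mu\leq C(\mu-1)$. By the maximum principle, $\mu\leq1$ persists.

\emph{Step 3: choice of a varying scale.}
The coefficient $\kappa$ need not be nonnegative, and we compensate for this by letting $V$ increase slowly. Choose $0<r_0<r_1$ and $K,m_0>0$ such that, for all $V\in[v,2v]$,
\[
 \kappa_V\geq-\tfrac1{20}\ \text{ outside }(r_0,r_1),\qquad
 \kappa_V\geq-K,\quad m_V\geq m_0\ \text{ on }(r_0,r_1).
\]
Put $\rho_1=2\beta_{2v}^{-1}(r_1)$ and $B=400AKe^{\rho_1/4}/m_0$. Define $V$ by
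\[
 \dot V=Be^{-d/4}V,\qquad V(t_0)=v.
\]
Since $\dot d\leq-1$, we have $\log(V/v)\leq4Be^{-d/4}$. Choose $d_0>\rho_1$ so large that, whenever $d\geq d_0$, we have $V\leq2v$, and $100A\Psi\leq1/2$ on $\{\rho\leq\rho_1\}$.

\emph{Step 4: the lower bound.}
We claim that $\zeta=1-\mu$ satisfies $\zeta<100A\Psi$. This holds initially, on $\Gamma$, and on $\{s\leq2\}$. Consider a first point of equality. There $\zeta\leq1$, so $A\Psi\leq1/100$. Concavity of $\varphi$ and Lemma~\ref{lem:circle} give
\[
 \varphi\geq\tfrac{99}{100},\qquad
 q(\rho)\leq\varphi(\rho)-\varphi(\rho+1)\leq2A\Psi(\rho)\leq\tfrac1{50}.
\]
Hence $q^2/\varphi^2\leq\zeta/1000$, and \eqref{eq:Psi} gives $\heat\Psi\geq\Psi/7$. Also $\zeta'=100A\Psi'\geq0$. It follows from \eqref{eq:mu} that
\begin{equation}\label{eq:touch}
 \frac{\zeta}{7}\leq-\kappa\mu(1+\mu)\zeta+\frac{\zeta}{1000}-Be^{-d/4}m\mu.
\end{equation}
If $r\notin(r_0,r_1)$, the right side is at most $\zeta/10+\zeta/1000$, a contradiction.

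Suppose $r\in(r_0,r_1)$. At the time in question $p\geq b_{2v}(r)/2$ on $[0,\rho_1]$, so $r(\rho_1)\geq r_1$. Our point therefore has $\rho<\rho_1$. This gives $\mu\geq1/2$ and $\zeta\leq100Ae^{(\rho_1-d)/4}$. By the choice of $B$, the last term in \eqref{eq:touch} cancels any positive contribution of the first. This is again a contradiction, and the claim follows.

Finally, $\log(b_v/b_V)\leq(\sup m_1)\log(V/v)\leq Ce^{-d/4}\leq C\Psi$. This turns the claim into the lower bound in \eqref{eq:profile}.
\end{proof}

\subsection{The ancient limit and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
\emph{Step 1: uniform geometry.}
Choose $s_*$ so that $\varphi\geq1/2$ and $p\geq b_v(r)/2$ on $\{s\geq s_*\}$, and increase $d_0$ so that $d_0\geq s_*+3$. On the region $\{1\leq\rho\leq d-s_*\}$ we have $\varphi\geq1/2$ and $r\geq\beta_v(1/2)$. Balls of a fixed radius centered in this region therefore have a definite volume. Every point is within a bounded distance of the region. By Bishop--Gromov comparison, all unit balls have volume at least $c(n,v)>0$.

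Theorem~\ref{thm:perelman}(b) now gives
\[
 \Scal\leq\frac{C}{\min\{t-t_0,1\}}\qquad\text{while }d\geq d_0.
\]
So the flow exists until $d=d_0$, and we translate time so that this happens at $t=0$. By Theorem~\ref{thm:perelman}(c) and \eqref{eq:speed},
\begin{equation}\label{eq:dbounds}
 d_0+|t|\leq d(t)\leq d_0+C(1+|t|)\qquad(t_0\leq t\leq0).
\end{equation}
In particular $t_0\to-\infty$ as the initial value of $d$ tends to infinity.

\emph{Step 2: the limit.}
The diameters are at most $2d+\pi$. By Hamilton's compactness theorem \cite{HamiltonCompact}, a subsequence converges smoothly and equivariantly to an ancient flow $g_v(t)$, $t\leq0$, on $\Sph^n$. It has bounded curvature and $\cR\geq0$. It satisfies $0\leq1-\varphi\leq A\Psi$, together with \eqref{eq:profile} and \eqref{eq:dbounds}. Since $\varphi\leq1$, the girth is at most $2\pi$.

By Hamilton's strong maximum principle \cite[Section~8]{Hamilton4}, the image of $\cR$ is the holonomy algebra. Every metric on $\Sph^n$ has holonomy $SO(n)$, by the theorems of de Rham and Berger. Hence $\cR>0$.

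\emph{Step 3: asymptotics.}
As $t\to-\infty$, the function $\Psi$ tends to zero on bounded neighborhoods of $\Gamma$. There $\varphi\to1$ and $p-b_v(r)\to0$, so the flow converges to $\Sph^1\times\Bry_v$. Integrating \eqref{eq:profile} gives
\begin{equation}\label{eq:rbeta}
 \rho-C\leq\beta_v^{-1}(r)\leq\rho.
\end{equation}
Thus $r\to\infty$ at the tip. A backward limit based there is $\Sigma_\infty\times\R^k$, with $\varphi\to1$ at infinity. So $\Sigma_\infty$ is the unit cigar.

By \eqref{eq:speed}, $-\dot d$ is the sum of $\int_0^d(-kr''/r)$ and $\int_0^d(-\varphi''/\varphi)$. The part of the first integral over $\{\rho\leq L\}$ tends to $\int_0^Lf''=f'(L)$, computed on $\Bry_v$. The rest is at most $kp/r$ evaluated at $\rho=L$, which is at most $k/L$. The part of the second integral over $\{s\leq L\}$ tends to $2\tanh L$. The rest is at most $q/\varphi$ evaluated at $s=L$, which is at most $1/L$. Hence $-\dot d\to v+2$. Together with \eqref{eq:rbeta} and \eqref{eq:bryant}, this proves \eqref{eq:growth}.
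\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rbeta}, a backward limit of $g_v$ at points with $\rho\to\infty$ splits off $\R^k$. At points with bounded $\rho$ the limit is $\Sph^1\times\Bry_v$, which has no Euclidean factor. The product of the length of the circle and the square root of the maximal scalar curvature of this limit is $2\pi v$, and it is scale invariant. So different values of $v$ give inequivalent flows. None of them is the pancake, whose backward limits are $\Sph^1\times\R^{n-1}$ and the product of a cigar with $\R^{n-2}$ \cite[Theorem~1.1]{BBLL}.
\end{proof}

\section{The fixed geodesic and uniqueness of the pancake}\label{sec:unique}

Call a flow \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:unique}. In this section constants may depend on the flow, and all times are assumed to be sufficiently negative.

Hamilton's Harnack inequality \cite{HamiltonHarnack} gives $\partial_t\Scal\geq0$. So the curvature of an admissible flow is bounded, and by Shi's estimates so are its derivatives. By Theorem~\ref{thm:perelman}(c), distances change at a bounded rate, and the diameter is at most $C|t|$.

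Let $o\in D$ be the maximum point of $r$, and let $y\in D$. A minimizing geodesic from $o$ to $y$ reaches $\Gamma$ when it is prolonged, because $r$ is strictly concave along it. Concavity and \eqref{eq:linear} give
\begin{equation}\label{eq:rrho}
 r(y)\geq\frac{r_{\max}\,\rho(y)}{\operatorname{diam}D+\rho(y)}\geq c\rho(y).
\end{equation}
Klingenberg's theorem bounds the injectivity radius of $\Sigma$ from below. Together with \eqref{eq:rrho}, this bounds the volumes of unit balls in $\Sph^n$ from below. Thus backward limits exist along every sequence of base points.

\subsection{The length of the fixed geodesic}

\begin{lemma}\label{lem:waist}
Along an admissible flow, $\Length(\Gamma)$ is bounded.
\end{lemma}

\begin{proof}
This length is nonincreasing in $t$. Suppose that it tends to infinity as $t\to-\infty$. Choose times $t_i\to-\infty$ and closed geodesics $\gamma_i$ of bounded length.

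If $\gamma_i$ misses $\Gamma$, its projection to $\Sph^k$ is either constant or covers a great circle. The first case is impossible, since $r$ is strictly concave along geodesics of $D$. In the second case $2\pi\min_{\gamma_i}r\leq\Length(\gamma_i)$. By \eqref{eq:rrho}, $\gamma_i$ stays within a bounded distance of a point $y_i\in\Gamma$. The backward limit at $y_i$ therefore contains a closed geodesic.

The limit $\Sigma_\infty$ of the fixed surfaces is a plane or a flat cylinder, and it carries a reflection with noncompact fixed curve. Minimizing geodesics from $y_i$ to the maximum points of $r$ converge to a ray $\xi$. By concavity and \eqref{eq:linear},
\[
 \rho(\xi(u))\geq r(\xi(u))\geq cu.
\]
So $\xi$ and its mirror image diverge linearly. On a cylinder the reflection would then exchange the two ends and have compact fixed set. Hence $\Sigma_\infty$ is a plane.

A nonnegatively curved plane with two linearly diverging rays has quadratic area growth. By Bishop--Gromov comparison on $\Sigma_\infty$, the disk of radius $cu/2$ about $\xi(u)$ has area at least $c'u^2$. On this disk $r\geq cu/2$. The backward limit thus has Euclidean volume growth, and by Theorem~\ref{thm:perelman}(a) it is $\R^n$. This contradicts the existence of a closed geodesic.
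\end{proof}

From now on admissible flows are scaled so that $\Length(\Gamma)\to2\pi$. The level curves of $\rho$ then have length at most $2\pi$, so any two points of $D$ satisfy
\begin{equation}\label{eq:thin}
 |s(y)-s(y')|\leq\operatorname{dist}(y,y')\leq|s(y)-s(y')|+\pi.
\end{equation}

\subsection{The flat region and the cigar region}

\begin{lemma}\label{lem:limits}
A backward limit at points with $s\to\infty$ is flat. A backward limit at points with bounded $s$ is the product of a cigar and $\R^k$.
\end{lemma}

\begin{proof}
If $\rho\to\infty$, then $r\to\infty$ and the limit is $\Sigma_\infty\times\R^k$. If also $s\to\infty$, then $\Sigma_\infty$ contains a line and is flat. If $s$ is bounded, then $\Sigma_\infty$ is orientable and lies at finite Gromov--Hausdorff distance from a ray, by \eqref{eq:thin}. It is therefore not flat, so it is a cigar.

If $\rho$ is bounded, then $\Sigma_\infty$ is a flat cylinder. The concave function $r$ is constant on its closed geodesics. By \eqref{eq:rrho} the universal cover of the limit has Euclidean volume growth, and Theorem~\ref{thm:perelman}(a) applies.
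\end{proof}

In particular the curvature is uniformly small where $s$ is large, and it is bounded below where $s=0$.

\begin{lemma}\label{lem:barrier}
There are $c_0\in(0,1]$, $\Lambda$ and $s_0$ such that, on $\{s\geq s_0\}$,
\begin{equation}\label{eq:barrier}
 \partial_ts\leq-\frac{c_0}2,\qquad
 (\partial_t-a^{ij}\nabla_i\nabla_j)S\leq-\frac{c_0}2
\end{equation}
for every symmetric tensor $a$ with $0\leq a\leq2g^{-1}$. The inequalities hold for backward difference quotients in time and in the barrier sense in space.
\end{lemma}

\begin{proof}
There is $c_0\in(0,1]$ such that $\int\Ric(\xi',\xi')\geq c_0$ along every minimizing geodesic $\xi$ from $\Gamma$ to a point with $s=0$. Otherwise Lemma~\ref{lem:limits} would produce a ray in a cigar along which the curvature vanishes. Hence $\dot d\leq-c_0$.

For large $s_0$, the curvature is small on large balls about $\Gamma$ and about any point with $s\geq s_0$. Theorem~\ref{thm:perelman}(c) then gives $\partial_t\rho\geq-c_0/4$ at such a point, so $\partial_ts\leq-3c_0/4$. Take $\Lambda=8n/c_0$. Then $a^{ij}\nabla_i\nabla_j\chi(\rho)\leq c_0/4$, and \eqref{eq:St} completes the proof.
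\end{proof}

Put $\gamma=c_0/8$. For $0<\alpha\leq\gamma$, inequality \eqref{eq:barrier} gives
\begin{equation}\label{eq:expbarrier}
 (\partial_t-a^{ij}\nabla_i\nabla_j)e^{-\alpha S}\geq\frac{\alpha c_0}{4}e^{-\alpha S}
 \qquad\text{on }\{s\geq s_0\}.
\end{equation}
We will increase $s_0$ finitely many times.

\begin{lemma}\label{lem:decay}
An admissible flow satisfies $\Scal\leq Ce^{-\gamma S}$.
\end{lemma}

\begin{proof}
\emph{Quadratic decay.}
Let $L=s(y,t)$ be large, and choose $z\in D$ with $s(z,t-L^2)=0$. By \eqref{eq:barrier}, throughout $[t-L^2,t]$ we have $s(y,\cdot)\geq L$ and $s(z,\cdot)<s_0$. The complement of the orbit of $z$ has fundamental group $\mathbb Z$. In its universal cover, the ball of radius $L/2$ about a lift of $y$ is relatively compact at all these times.

At any such time consider the band in $D$ where $L/8\leq\rho-\rho(y)\leq L/4$. Its area is at least $cL$, by the lower bound for the injectivity radius of $\Sigma$. On it $r\geq cL$, by \eqref{eq:rrho}. Its level curves wind once around $z$ and have length at most $2\pi$. So the lifted ball contains $cL$ sheets of this band, together with a region of volume $cL^k$ in each fiber over them. Its volume is therefore at least $cL^n$, and Theorem~\ref{thm:perelman}(b) gives $\Scal(y,t)\leq C/L^2$.

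\emph{Exponential decay.}
The scalar curvature is a subsolution of $\mathcal H=\partial_t-\Delta-2\Scal$. Use $\Scal\leq CS^{-2}$, \eqref{eq:barrier} and \eqref{eq:expbarrier}. After increasing $s_0$, the functions
\[
 e^{-\gamma S},\qquad e^{-\gamma c_0(t-t_0)/8}e^{-\gamma S},\qquad 1+S^{-1/2}
\]
are supersolutions of $\mathcal H$ on $\{s\geq s_0\}$, for any $t_0$. For each $\varepsilon>0$ the quadratic decay gives $\Scal\leq\varepsilon+C_\varepsilon e^{-\gamma S}$ at time $t_0$, with $C_\varepsilon$ independent of $t_0$. On $\{s\leq s_0\}$ we have $\Scal\leq Ce^{-\gamma S}$ at all times. By the maximum principle, for $t\geq t_0$ and $s\geq s_0$,
\[
 \Scal\leq Ce^{-\gamma S}+C_\varepsilon e^{-\gamma c_0(t-t_0)/8}e^{-\gamma S}
 +\varepsilon(1+S^{-1/2}).
\]
Let $t_0\to-\infty$ and then $\varepsilon\to0$.
\end{proof}

At a fixed point with $s\geq s_0$, the function $s$ grows linearly backward in time. By Lemma~\ref{lem:decay} and interpolation, the curvature and all its derivatives decay exponentially there. So $g(t)$ increases to a smooth flat metric $g_\infty$ on the union of the sets $\{s(\cdot,t)>s_0\}$, and
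\begin{equation}\label{eq:flat}
 0\leq g_\infty-g(t)\leq Ce^{-\gamma s}g(t)\qquad\text{on }\{s\geq s_0\}.
\end{equation}
The metric $g_\infty$ is complete, since $d\to\infty$. It is invariant and gives $\Gamma$ length $2\pi$. It is therefore equivariantly isometric to $\Sph^1\times\R^{n-1}$. Let $x$ denote the $g_\infty$-distance from $\Gamma$, which is also the $g_\infty$-radius of the orbits.

Now let $g$ and $\hat g$ be two admissible flows, with common constants $c_0,\Lambda,s_0$. Objects belonging to $\hat g$ carry a hat, and $\psi=e^{-\gamma\hat S/4}$. Let $\delta(t)$ be the infimum of those $\varepsilon$ for which there are a time $\hat t$ and an equivariant diffeomorphism $\Phi$ with
\begin{equation}\label{eq:delta}
 |\Phi^*g(t)-\hat g(\hat t)|_{\hat g(\hat t)}\leq\varepsilon\,\psi(\cdot,\hat t).
\end{equation}
Here $\hat t$ ranges over the half-line of times on which the preceding estimates hold. If $\varepsilon\leq1/2$, the two diameters are comparable, so $\hat t\to-\infty$ as $t\to-\infty$.

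\begin{lemma}\label{lem:close}
Every cigar in Lemma~\ref{lem:limits} is the unit cigar, and $\delta(t)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Take a backward limit at points with $s=0$. By \eqref{eq:flat}, the metrics $g_\infty$ converge on the end of the cigar to the limit of the cigar flow at time $-\infty$. This is a flat cylinder whose circumference is that of the cigar at infinity. The level curves of $x$ have $g_\infty$-length $2\pi$, which proves the first assertion.

Put $x_*(t)=\Area_{g(t)}(D)/2\pi$. This function is continuous and tends to infinity. By \eqref{eq:flat}, the $g(t)$-area of $\{x\leq a\}$ differs from $2\pi a$ by at most $Ce^{-\gamma s}$, with $s$ evaluated on $\{x=a\}$. It follows that $s=x_*-x+O(1)$. It also follows that $x_*-x$ converges, on the end of the limiting cigar, to a function determined by the cigar alone. The same function is obtained for $\hat g$.

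Let $t_i\to-\infty$, and choose $\hat t_i$ with $\hat x_*(\hat t_i)=x_*(t_i)$. Fix a large $L$. Both sequences of disks converge to the unit cigar. This gives diffeomorphisms between neighborhoods of the sets $\{s\leq2L\}$ that are asymptotically isometric. On $\{L\leq s\leq2L\}$ they are smoothly asymptotic to isometries of the flat half-cylinders that preserve $x$. Interpolate on this annulus, and extend by the flat isometry over $\{s\geq2L\}$. We obtain diffeomorphisms of the disks, which lift to equivariant diffeomorphisms $\Phi_i$.

On $\{s\leq2L\}$ the ratio of the two orbit radii tends to $1$. Indeed, both radii are $1$-Lipschitz and tend to infinity, and at any fixed larger value of $s$ each equals $x(1+O(e^{-\gamma s}))$. So the left side of \eqref{eq:delta} tends to zero on $\{s\leq2L\}$. On the rest it is at most $Ce^{-\gamma s}\leq Ce^{-3\gamma L/2}\psi$, by \eqref{eq:flat}. Since $L$ is arbitrary, $\delta(t_i)\to0$.
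\end{proof}

In particular, in these limits $s$ differs from the cigar coordinate $\sigma$ by a uniformly bounded amount.

\subsection{Contraction modulo time translation}

We first study the linearized flow on the product of the unit cigar with $\R^k$. Put $\alpha=\gamma/4$ and $w=(\cosh\sigma)^{-\alpha}$.

\begin{lemma}\label{lem:linear}
There is a constant $C$ with the following property. Let $h$ be a bounded solution of $\partial_\tau h=\Delta h+2\Rm(h)$ on $[1,T]$ that is invariant under the isometries of $\R^k$, and suppose that $|h(1)|\leq w$. Then $|h|\leq C$. Moreover, given $L$ and $\varepsilon$, if $T\geq T_0(L,\varepsilon)$ then there is $\lambda\in[-C,C]$ with
\[
 |h(T)-\lambda\Ric|\leq\varepsilon\qquad\text{on }\{\sigma\leq L\}.
\]
\end{lemma}

\begin{proof}
Write $h=\frac12Hg_{\rm cig}+h^\circ+ug_{\R^k}$, where $h^\circ$ is a trace-free tensor on the cigar. Then
\[
 (\partial_\tau-\Delta)u=0,\qquad
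 (\partial_\tau-\Delta)|h^\circ|\leq0,\qquad
 (\partial_\tau-\Delta)H=\Scal\cdot H.
\]
Since $w=e^{-\alpha f/2}$, we have $(\partial_\tau-\Delta)w=(2\alpha-\alpha^2\tanh^2\!\sigma)w\geq\alpha w$. With $E=e^{-\alpha(\tau-1)}$, this gives $|u|+|h^\circ|\leq CEw$. The function $\Scal$ solves the equation for $H$, and $w\leq1$. So $Ew+\alpha^{-1}(1-E)\Scal$ is a supersolution, and
\[
 |H|\leq C(Ew+\Scal).
\]
This proves the first assertion.

Suppose that the second fails along a sequence $T\to\infty$. Recenter at the tip at time $T$ and pass to a limit. We obtain an ancient solution with $u=0$, $h^\circ=0$ and $|H|\leq C\Scal$. In the frame in which the cigar is stationary, the bounded function $U=H/\Scal$ solves
\[
 \partial_\tau U=\Delta U-\langle\nabla f,\nabla U\rangle.
\]
Since $\Ric+\Hess f\geq0$, the function $2(\tau-\tau_0)|\nabla U|^2+U^2$ is a subsolution for $\tau\geq\tau_0$. Letting $\tau_0\to-\infty$ shows that $U$ is a constant $\lambda$. Then $h=\lambda\Ric$, a contradiction.
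\end{proof}

\begin{proposition}\label{prop:contract}
There is $T$ such that $\delta(t+T)\leq\delta(t)/2$ for all sufficiently negative $t$.
\end{proposition}

\begin{proof}
We choose $T$ at the end of Step~3. Constants $C$ do not depend on it. It suffices to prove the inequality along a subsequence of any given sequence $t_i\to-\infty$.

By Lemma~\ref{lem:close}, $\delta(t_i)\to0$. Take any positive $\varepsilon_i\to0$ for which \eqref{eq:delta} holds with some $\hat t_i$ and $\Phi_i$. We will show that $\delta(t_i+T)\leq\varepsilon_i/4$ for large $i$. If $\delta(t_i)>0$, the choice $\varepsilon_i=2\delta(t_i)$ then gives the assertion. If $\delta(t_i)=0$, then $g(t_i)$ is isometric to a slice of $\hat g$, and the assertion follows from uniqueness of the Ricci flow.

Let $\tilde g_i(\tau)=\hat g(\hat t_i+\tau)+h_i(\tau)$, $0\leq\tau\leq T$, be the Ricci--DeTurck flow starting from $\Phi_i^*g(t_i)$. It is equivariantly isometric to $g(t_i+\tau)$.

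\emph{Step 1: the cigar region.}
Distances change at a bounded rate, so $(\partial_\tau-\tilde g_i^{jl}\nabla_j\nabla_l)\psi^2\geq-C\psi^2$ everywhere. By \eqref{eq:normh}, $|h_i|\leq\varepsilon_ie^{C\tau}\psi$.

Take base points with $\hat s=0$ at time $\hat t_i$. Along a subsequence, $h_i/\varepsilon_i$ converges smoothly for $\tau>0$ to a bounded tensor $h$ on the product of the unit cigar with $\R^k$. By \eqref{eq:deturck} it solves the linearized equation. It is invariant under the isometries of $\R^k$, because $h_i$ is $O(n-1)$-invariant. Also $|h(1)|\leq Cw$. Lemma~\ref{lem:linear} shows that, for large $i$,
\begin{equation}\label{eq:near}
 |h_i|\leq C\varepsilon_i\qquad\text{on }\{\hat s\leq s_0\},\quad0\leq\tau\leq T.
\end{equation}

\emph{Step 2: the flat region.}
We may assume that $c_n|\Rm|\leq\gamma c_0/16$ on $\{\hat s\geq s_0\}$. Put $\eta=\gamma c_0/32$. By \eqref{eq:expbarrier}, both $e^{-2\eta\tau}\psi^2$ and $\psi^4$ are supersolutions of \eqref{eq:normh} on this region. Using \eqref{eq:near} on its boundary, we get
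\begin{equation}\label{eq:far}
 |h_i|\leq\varepsilon_i\bigl(e^{-\eta\tau}\psi+C\psi^2\bigr)
 \qquad\text{on }\{\hat s\geq s_0\}.
\end{equation}

\emph{Step 3: adjusting the time.}
Let $\lambda$, with $|\lambda|\leq C$, be the number that Lemma~\ref{lem:linear} will provide for $h(T)$. Put $\hat t_i'=\hat t_i+T-\lambda\varepsilon_i/2$. By Lemma~\ref{lem:decay},
\[
 |\hat g(\hat t_i')-\hat g(\hat t_i+T)|\leq C\varepsilon_i\psi^4.
\]
Combine this with \eqref{eq:far}. We can fix $L\geq s_0$, independently of $T$, so that for all large $T$
\begin{equation}\label{eq:gain}
 |\tilde g_i(T)-\hat g(\hat t_i')|\leq\tfrac15\varepsilon_i\psi
\end{equation}
on $\{\hat s\geq L\}$. On $\{\hat s\leq L\}$ the function $\psi$ is bounded below, and
\[
 \varepsilon_i^{-1}\bigl(\tilde g_i(T)-\hat g(\hat t_i')\bigr)\longrightarrow h(T)-\lambda\Ric.
\]
Now fix $T$ so large that Lemma~\ref{lem:linear} gives \eqref{eq:gain} on this set too, for large $i$.

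Passing from time $\hat t_i+T$ to time $\hat t_i'$ changes the norm and $\psi$ by factors that tend to $1$. Hence $\delta(t_i+T)\leq\varepsilon_i/4$.
\end{proof}

\subsection{Proof of the uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $g$ and $\hat g$ be admissible flows, scaled as above. Proposition~\ref{prop:contract} and Lemma~\ref{lem:close} give
\[
 \delta(t)\leq2^{-j}\delta(t-jT)\longrightarrow0\qquad(j\to\infty).
\]
So for every sufficiently negative $t$, the metric $g(t)$ is isometric to some slice $\hat g(\hat t)$. Translate time so that both flows become extinct at the same moment. Uniqueness of the Ricci flow then forces $\hat t=t$, and shows that the isometry persists at all later times. As $t\to-\infty$, a subsequence of these isometries converges to an isometry of the two flows. Thus any two admissible flows are equivalent.

It remains to check that the pancake satisfies \eqref{eq:linear}. It is a limit of doubly warped flows with bounded $\varphi$ whose curvatures satisfy
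\[
 \frac{1-p^2}{r^2}\leq\frac{pq}{r\varphi}.
\]
This is the inequality $L\leq K_2^\perp$ of \cite[Section~3]{BBLL}. Concavity gives $r\leq\rho$ and $q/\varphi\leq1/s$. So $1-p^2\leq\rho/s\leq1/3$ on $\{\rho\leq d/4\}$, and hence $r_{\max}\geq d/5$. By \eqref{eq:speed}, $d\geq c|t|$ for very negative $t$. The pancake is therefore admissible.
\end{proof}

\section*{Use of generative AI}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
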